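\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\nabla^{\mathrm{s}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of non-uniqueness in law]{A short proof of non-uniqueness in law for stochastic 3D Navier--Stokes equations}
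\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmanov\'a, Zhu and Zhu proved that uniqueness in law fails for the three dimensional Navier--Stokes system with an additive, a linear multiplicative or a nonlinear cylindrical noise. We give a short self-contained proof which covers the three cases at once. It applies whenever the noise coefficient is Lipschitz with respect to a norm below $L^2$. For every smooth initial datum it produces global probabilistically strong solutions with infinitely many different laws, continuous in $H^\gamma$ and with moments of all orders. The construction needs no stopping times, no rough paths and no concatenation of laws, and no moment bound is propagated by induction. The convex integration is reduced to one lemma on the linear Stokes system, which is proved in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

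Weak solutions of finite energy to the three dimensional Navier--Stokes equations are not determined by their initial data. This was shown by Buckmaster and Vicol \cite{BV19a} with the method of convex integration, which De Lellis and Sz\'ekelyhidi had developed for the Euler equations, see \cite{DS13}. Under a random force one could still hope that the initial datum determines the \emph{law} of the solution. Hofmanov\'a, Zhu and Zhu \cite{HZZ19} ruled this out for the system
\begin{equation}\label{ns}
\begin{aligned}
du-\Delta u\,dt+\dv(u\otimes u)\,dt+\nabla P\,dt&=G(u)\,dB,\\
\dv u&=0,
\end{aligned}
\end{equation}
on the torus $\T^3$, where $B$ is a cylindrical Wiener process on a separable Hilbert space $U$. They considered an additive noise of trace class,
\begin{equation}\label{add}
G(u)\,dB=G\,dB,\qquad G\in L_2(U,L^2_\sigma),
\end{equation}
a linear multiplicative noise,
\begin{equation}\label{lin}
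G(u)\,dB=u\,dB,\qquad U=\R,
\end{equation}
and a nonlinear noise of cylindrical type,
\begin{equation}\label{cyl}
G(u)\,dB=\sum_{j=1}^d g_j\big(\cdot,\langle u,\varphi_1\rangle,\dots,\langle u,\varphi_n\rangle\big)\,dB_j,\qquad U=\R^d.
\end{equation}
In \eqref{cyl} the $\varphi_i$ are smooth, and $g_j\in C^3_b(\T^3\times\R^n;\R^3)$ is divergence free in its first variable.

The proof in \cite{HZZ19} uses a separate convex integration scheme for each noise, and each scheme runs up to a stopping time. The solutions are then continued by measurable selection and concatenation of laws. The two multiplicative cases also rely on an infinite dimensional version of a theorem of Cherny, and \eqref{cyl} relies on rough path theory. Our purpose is to prove all of these non-uniqueness results by one elementary construction.

\subsection{Main results}

Our only assumption is that $G:L^2_\sigma\to L_2(U,H^{-1/2})$ satisfies
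\begin{equation}\label{G}
\|G(u)-G(u')\|_{L_2(U,H^{-1/2})}\leq C_G\|u-u'\|_{L^{7/4}}.
\end{equation}
This is trivial for \eqref{add}. It holds for \eqref{lin} because $L^{7/4}\subset L^{3/2}\subset W^{-1/2,2}$, and for \eqref{cyl} because $u\mapsto\langle u,\varphi_i\rangle$ is bounded on $L^{7/4}$. We fix $B$ on an arbitrary probability space $(\Omega,\cF,\bP)$ and write $(\cF_t)_{t\ge0}$ for its normal filtration. A \emph{solution} is an $(\cF_t)_{t\geq0}$-adapted analytically weak solution on $[0,\infty)$, see Section~\ref{s:prob}. In particular, it is probabilistically strong.

Call a deterministic smooth field $\bar v:[0,\infty)\times\T^3\to\R^3$ \emph{admissible} if it is divergence free, its spatial mean is constant in time, and
\begin{equation}\label{adm}
\partial_t\bar v-\Delta\bar v+\PP\dv(\bar v\otimes\bar v)=0\qquad\text{at }t=0.
\end{equation}
No equation is imposed for $t>0$. The first theorem says that, up to a stochastic convolution, solutions can follow any such field.

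\begin{thm}\label{t:1}
There is a universal $\gamma\in(0,1/4)$ with the following property. Assume \eqref{G}, let $\bar v$ be admissible and let $\varepsilon>0$. Then \eqref{ns} has a solution $u$ with $u(0)=\bar v(0)$ and paths in $C([0,\infty);H^\gamma)$ such that
\begin{equation}\label{mom}
\E\sup_{t\in[0,T]}\|u(t)\|_{H^\gamma}^m<\infty\qquad\text{for all }m\geq1,\ T>0,
\end{equation}
and, with $z(t)=\int_0^te^{(t-s)\Delta}G(u(s))\,dB_s$,
\begin{equation}\label{close}
\sup_{t\geq0}\|u(t)-z(t)-\bar v(t)\|_{L^{7/4}}\leq\varepsilon\qquad\bP\text{-a.s.}
\end{equation}
\end{thm}

The failure of the energy inequality and of uniqueness in law are direct consequences.

\begin{thm}\label{t:2}
Assume \eqref{G}. Let $u_0$ be smooth and divergence free, and let $T>0$, $K>0$ and $\kappa\in(0,1)$. There are a solution $u$ of \eqref{ns} with $u(0)=u_0$, with paths in $C([0,\infty);H^\gamma)$ and satisfying \eqref{mom}, and an a.s. positive stopping time $\ft$ with $\bP(\ft\geq T)>\kappa$, such that
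\[
\esssup_{\omega\in\Omega}\sup_{t\in[0,\ft]}\|u(t)\|_{H^\gamma}<\infty
\qquad\text{and}\qquad
\|u(T)\|_{L^2}>K\ \text{ on }\{\ft\geq T\}.
\]
\end{thm}

\begin{thm}\label{t:3}
Assume \eqref{G}. For every smooth divergence free $u_0$ and every $T>0$, there are infinitely many martingale solutions of \eqref{ns} starting from $u_0$ whose marginals at time $T$ are pairwise distinct. Hence uniqueness in law fails on $[0,\infty)$ and on every interval $[0,T]$.
\end{thm}

Martingale solutions are understood as in \cite{HZZ19}, including the bounds in $L^\infty_tL^2\cap L^2_tH^\gamma$, see Definition~\ref{d:mart}. Thus Theorem~\ref{t:3} contains \cite[Theorems 1.2, 1.4 and 1.6]{HZZ19}. In Theorem~\ref{t:2} the datum $u_0$ is fixed before the arbitrary constant $K$, and $\E[1_{\{\ft\geq T\}}\|u(T)\|_{L^2}^2]>\kappa K^2$. So it contains \cite[Theorems 1.1, 1.3 and 1.5]{HZZ19}.

\begin{rem}\label{r:ideas}
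Three observations make the proof short.

(1) \emph{The noise hardly sees the perturbations.} We write $u=v+z$, where $dz=\Delta z\,dt+G(v+z)\,dB$. Intermittent perturbations of $v$ are very small in $L^{7/4}$, regardless of their size in $L^2$. By \eqref{G}, It\^o calculus and the smoothing of the heat semigroup, they change $z$ very little in $L^2$. No pathwise control of a stochastic integral is needed.

(2) \emph{Moments need not be propagated.} We cut off the amplitudes of the perturbation at a high deterministic level. Then every iterate $v_q$ obeys a crude deterministic bound, and this bound alone implies that all moments of the next Reynolds stress are small. Constants therefore do not accumulate, and their dependence on the time horizon and on the order of the moment is irrelevant.

(3) \emph{Only the amplitudes are mollified.} We first take a nonsmooth square root of the stress and smooth it afterwards. This removes the commutator errors, the lower bound on the amplitudes and the chain rule estimates. What is left is Lemma~\ref{l:jet}, which has one parameter and needs no singular integral bounds outside $L^2$.
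\end{rem}

\subsection{Further relevant literature}

For additive noise, global probabilistically strong solutions from every $L^2$ datum were constructed in \cite{HZZ21} by restarting the scheme at stopping times. Solutions with continuous energy from such data were obtained in \cite{CZZ24}. See \cite{Be22} for linear multiplicative noise and \cite{Pa23} for transport noise, which is not covered by \eqref{G}.

The closest predecessors of our argument concern additive noise. Chen, Dong and Zhu \cite{CDZ22} replaced stopping times by expectations, in a class without an $L^\infty_tL^2$ bound. They also obtained non-uniqueness by approximating a given smooth field, as Cheskidov and Luo \cite{CL22} had done without noise. Hofmanov\'a, Zhu and Zhu \cite{HZZ22} reached $C_tH^\gamma$ without stopping times by following the growth of all moments along the iteration. For the Euler equations, L\"u and Zhu \cite{LZ24} cut off the stochastic convolution and propagated pathwise bounds together with moment bounds. Point (2) of Remark~\ref{r:ideas} is a variant of their idea. Several of these works go further than we do in other directions, such as rough data, prescribed energy or stationarity.

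The splitting $u=v+z$ with $z$ depending on $v$, and the use of one-sided mollifiers to keep adaptedness, are taken from \cite{HZZ19}. Our building blocks are a version of the intermittent jets of Buckmaster, Colombo and Vicol \cite{BCV22}, see also \cite{BV19b}, with the temporal corrector of \cite{BV19a}. Estimate \eqref{osc} is of the type used by Modena and Sz\'ekelyhidi \cite{MS18} and in \cite{CL22}. Lemma~\ref{l:geo} is an elementary form of Nash's rank-one decomposition \cite{Na54}. Other building blocks for the deterministic system have appeared recently in \cite{NW26,Zh26}. We use no result from these papers: the proof relies only on textbook facts about Sobolev spaces, the heat semigroup and It\^o integrals. As in \cite{HZZ19}, the solutions are not Leray solutions. We do not optimize any exponent.

\subsection{Organization of the paper}

Section~\ref{s:not} fixes the notation. In Section~\ref{s:law} we deduce Theorems~\ref{t:2} and~\ref{t:3} from Theorem~\ref{t:1}, which is proved in Section~\ref{s:ci}. Appendix~\ref{a:z} contains the estimates for the stochastic heat equation, and Appendix~\ref{a:jet} contains the deterministic part of the construction.

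\section{Notations}\label{s:not}

\subsection{Function spaces}

The torus $\T^3=\R^3/(2\pi\Z)^3$ carries the normalized Lebesgue measure. We write $H^s$ for the space of divergence free fields in $W^{s,2}$ and set $L^2_\sigma=H^0$. The norm of $C([0,T];E)$ is $\|\cdot\|_{C_TE}$. The norm $\|\cdot\|_{C^n}$ is the supremum over $[0,\infty)\times\T^3$ of all space-time derivatives of order at most $n$. Its restriction to $t\leq T$ is $\|\cdot\|_{C^n_{T,x}}$, and $\|\cdot\|_{C^n_x}$ is the spatial norm at a fixed time. We set
\[
X_T=C^{1/16}([0,T];H^{1/4}),
\]
where the H\"older norm includes the supremum norm. By the Sobolev embedding $H^{1/4}\subset L^{12/5}\subset L^{7/3}$ and by interpolation,
\begin{equation}\label{X}
\|f\|_{C_TL^{7/3}}\leq C\|f\|_{X_T},\qquad \|f\|_{X_T}\leq C(T)\|f\|_{C^1_{T,x}}.
\end{equation}
A constant $C$ without further indication is universal.

The trace-free part of a matrix $R$ is $\mathring R$. We denote by $\PP$ the orthogonal projection in $L^2$ onto divergence free fields \emph{of mean zero}. With $\sym Y=\nabla Y+(\nabla Y)^T$ we have
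\begin{equation}\label{sym}
\PP\dv\sym Y=\PP\Delta Y.
\end{equation}
Finally, $\Delta^{-1}$ inverts the Laplacian on functions of mean zero and annihilates constants. Since the Green function of $\T^3$ lies in $W^{1,1}$, both $\Delta^{-1}$ and $\nabla\Delta^{-1}$ are bounded on $L^1$ and on $L^\infty$.

\subsection{Probabilistic elements}\label{s:prob}

The space of Hilbert--Schmidt operators from $U$ to $H$ is $L_2(U,H)$. A trace class Wiener process is cylindrical on its Cameron--Martin space, so \eqref{add} covers every additive noise of trace class, with the filtration generated by that noise. For a smooth divergence free $\varphi$ and a path $x$, put
\[
M^\varphi_t(x)=\langle x(t)-x(0),\varphi\rangle-\int_0^t\big(\langle x,\Delta\varphi\rangle+\langle x\otimes x,\nabla\varphi\rangle\big)\,ds.
\]
An adapted process $u$ with paths in $C([0,\infty);L^2_\sigma)$ is a solution of \eqref{ns} if $M^\varphi_t(u)=\int_0^t\langle G(u)^*\varphi,dB\rangle_U$ a.s. for all such $\varphi$ and all $t\geq0$.

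Let $(Y_q)_{q\geq0}$ be nonnegative random variables, possibly depending on a time horizon $T$, and let $c_q>0$ be numbers. We write
\[
Y_q\preceq c_q\qquad\text{if}\qquad\sup_{q}\,c_q^{-1}\big(\E Y_q^m\big)^{1/m}<\infty\quad\text{for all }m\geq1,\ T>0.
\]
By the inequalities of Minkowski and H\"older, such bounds can be added, multiplied and raised to positive powers.

\section{Non-uniqueness in law}\label{s:law}

\subsection{Martingale solutions}

Let $\Omega_0=C([0,\infty);H^{-3})\cap L^2_{\rm loc}([0,\infty);L^2_\sigma)$, with canonical process $x$ and right continuous canonical filtration $(\cB_t)_{t\geq0}$. The following is the notion of \cite[Definition 3.1]{HZZ19}, with initial time zero.

\begin{defn}\label{d:mart}
A probability measure $P$ on $\Omega_0$ is a martingale solution of \eqref{ns} starting from $u_0$ if
\begin{itemize}
\item[(M1)] $P(x(0)=u_0)=1$;
\item[(M2)] for every smooth divergence free $\varphi$, the process $M^\varphi(x)$ is a continuous square integrable $(\cB_t)_{t\geq0}$-martingale with quadratic variation $\int_0^t\|G(x)^*\varphi\|_U^2\,ds$;
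\item[(M3)] $E^P\big[\sup_{t\leq T}\|x(t)\|_{L^2}^{m}+\int_0^T\|x\|_{H^\gamma}^2\,dt\big]<\infty$ for all $m\geq1$, $T>0$.
\end{itemize}
\end{defn}

In \cite{HZZ19} it is also required that $\int_0^T\|G(x)\|^2_{L_2(U,L^2_\sigma)}\,dt<\infty$ a.s. For \eqref{add}--\eqref{cyl} this follows from (M3).

The law of a solution $u$ satisfying \eqref{mom}, with $u(0)=u_0$, is a martingale solution. Indeed, (M1) and (M3) are clear. By \eqref{G} and \eqref{mom}, $M^\varphi(u)$ is a square integrable $(\cF_t)_{t\geq0}$-martingale with the required quadratic variation. Since $u$ is adapted and the filtration is right continuous, $u^{-1}(\cB_t)\subset\cF_t$, and (M2) follows.

\subsection{Application to solutions obtained through Theorem \ref{t:1}}

The next lemma is the only stochastic estimate in the paper. Its proof, given in Appendix~\ref{a:z}, is the usual Picard iteration.

\begin{lem}\label{l:z}
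Assume \eqref{G}. Let $v$ be an adapted process with paths in $C([0,\infty);L^2_\sigma)$ such that $\int_0^T\E\|v\|^m_{L^{7/4}}\,dt<\infty$ for all $m$ and $T$. Among adapted processes with all moments finite in $C_TL^2$ for every $T$, there is a unique solution $z=z[v]$ of
\begin{equation}\label{z}
z(t)=\int_0^te^{(t-s)\Delta}G(v+z)\,dB_s.
\end{equation}
For $m>32$ and any two such processes $v,v'$,
\begin{align}
\E\|z[v]\|_{X_T}^m&\leq C(m,T,G)\Big(1+\int_0^T\E\|v\|_{L^{7/4}}^m\,dt\Big),\label{z1}\\
\E\|z[v]-z[v']\|_{X_T}^m&\leq C(m,T,G)\int_0^T\E\|v-v'\|_{L^{7/4}}^m\,dt.\label{z2}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:2}]
We let the solution follow a field with a tall and narrow peak at time $T$. Put
\[
\bar v_0(t)=u_0+t\big(\Delta u_0-\PP\dv(u_0\otimes u_0)\big),
\]
and fix a smooth divergence free field $e$ of mean zero with $\|e\|_{L^{7/4}}=1$. For $M\geq1$ choose $\chi_M\in C_c^\infty((0,\infty);[0,1])$ with $\chi_M(T)=1$ and $\int\chi_M\,dt\leq M^{-33}$. The field $\bar v=\bar v_0+M\chi_Me$ is admissible. Let $u$ and $z$ be given by Theorem~\ref{t:1} with $\varepsilon=1$. Then $z=z[v]$ for $v=u-z$.

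By \eqref{close}, $\int_0^T\E\|v\|^{33}_{L^{7/4}}\,dt$ is bounded uniformly in $M$. By \eqref{z1} and Chebyshev's inequality, there is $\rho>0$, independent of $M$, such that
\[
\bP\big(\|z\|_{C_TL^2}\geq\rho\big)<\tfrac{1-\kappa}2.
\]
Now fix $M=K+\rho+2+\|\bar v_0(T)\|_{L^{7/4}}$. Then choose $\Lambda>\|u_0\|_{H^\gamma}$ with $\bP(\|u\|_{C_TH^\gamma}\geq\Lambda)<\frac{1-\kappa}2$, and set
\[
\ft=T\wedge\inf\big\{t\geq0:\ \|z(t)\|_{L^2}\geq\rho\ \text{ or }\ \|u(t)\|_{H^\gamma}\geq\Lambda\big\}.
\]
By continuity of the paths, $\ft$ is a positive stopping time and $\|u\|_{H^\gamma}\leq\Lambda$ on $[0,\ft]$. Moreover $\bP(\ft\geq T)>\kappa$. On $\{\ft\geq T\}$ we have $\|z(T)\|_{L^2}\leq\rho$, so \eqref{close} gives
\[
\|u(T)\|_{L^2}\geq\|u(T)\|_{L^{7/4}}\geq M-\|\bar v_0(T)\|_{L^{7/4}}-1-\rho>K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Apply Theorem~\ref{t:2} with $\kappa=1/2$. The law of the resulting $u$ is a martingale solution starting from $u_0$, and
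\[
K^2/2<\E\|u(T)\|_{L^2}^2<\infty.
\]
As $K$ is arbitrary, this second moment takes infinitely many values.
\end{proof}

For \eqref{add}--\eqref{cyl} and large $K$, these laws also differ from those of the Galerkin solutions \cite{FG95}. The mean energy of the latter at time $T$ is bounded in terms of $u_0$, $T$ and $G$.

\section{Proof of Theorem \ref{t:1}}\label{s:ci}

Write $u_0=\bar v(0)$. We construct adapted pairs $(v_q,S_q)$, $q\geq0$, with smooth paths and $S_q$ symmetric, which solve the linear system
\begin{equation}\label{ind}
\begin{gathered}
\partial_tv_q-\Delta v_q=\PP\dv S_q,\qquad\dv v_q=0,\\
v_q(0)=u_0,\qquad S_q(0)=-u_0\otimes u_0.
\end{gathered}
\end{equation}
The first pair is
\[
v_0=\bar v,\qquad S_0=\sym\Delta^{-1}\big(\partial_t\bar v-\Delta\bar v+\PP\dv(\bar v\otimes\bar v)\big)-\bar v\otimes\bar v.
\]
It satisfies \eqref{ind} by \eqref{sym} and the admissibility of $\bar v$. Let $L_q=L_0^{b^q}$, where $b$ is a universal integer and $L_0$ is a large integer. The only bound that we carry through the induction is the deterministic one
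\begin{equation}\label{crude}
\|v_q-v_0\|_{C^1}+\|S_q-S_0\|_{C^1}\leq L_q.
\end{equation}
It allows us to apply Lemma~\ref{l:z} and to define
\[
z_q=z[v_q],\qquad u_q=v_q+z_q,\qquad R_q=S_q+u_q\otimes u_q.
\]
Then $R_q(0)=0$. Since $\PP$ annihilates gradients,
\begin{equation}\label{nsr}
\partial_tv_q-\Delta v_q+\PP\dv(u_q\otimes u_q)=\PP\dv\mathring R_q.
\end{equation}

\begin{prp}[Main iteration]\label{p:it}
There is a universal integer $b\geq2$ such that, for every sufficiently large integer $L_0$, there are adapted pairs $(v_q,S_q)$, $q\geq1$, satisfying \eqref{ind} and \eqref{crude}, for which $w_{q+1}=v_{q+1}-v_q$ and $R_{q+1}$ obey, for $q\geq0$ and $T>0$,
\begin{align}
\sup_{t\geq0}\|w_{q+1}(t)\|_{L^{7/4}}&\leq L_q^{-2},\label{it1}\\
\|w_{q+1}\|_{C_TL^2}&\leq C\|\mathring R_q\|_{C_TL^1}^{1/2}+L_q^{-1},\label{it2}\\
\|\mathring R_{q+1}\|_{C_TL^1}&\preceq L_q^{-1}.\label{it3}
\end{align}
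\end{prp}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{t:1}]
Take $L_0$ so large that $\sum_qL_q^{-2}\leq\varepsilon$, and let $\gamma=1/(4b^2)$. For $q\geq1$, \eqref{it2} and \eqref{it3} give $\|w_{q+1}\|_{C_TL^2}\preceq L_{q-1}^{-1/2}$. By \eqref{crude}, $\|w_{q+1}\|_{C_TH^1}\leq CL_{q+1}=CL_{q-1}^{b^2}$. Interpolation yields
\[
\|w_{q+1}\|_{C_TH^\gamma}\preceq L_{q-1}^{-(1-\gamma)/2+1/4}\leq L_{q-1}^{-1/8}.
\]
This is summable, so $v_q$ converges to an adapted process $v$ in $L^m(\Omega;C_TH^\gamma)$ for all $m$ and $T$. By \eqref{z2}, $z_q$ converges in the same spaces to $z=z[v]$. Hence $u=v+z$ is adapted, has paths in $C([0,\infty);H^\gamma)$, starts from $u_0$ and satisfies \eqref{mom}. Summing \eqref{it1} gives \eqref{close}.

In $L^1(\Omega;C_TL^1)$ we have $u_q\otimes u_q\to u\otimes u$ and $\mathring R_q\to0$. Testing \eqref{nsr} with a smooth divergence free $\varphi$ and passing to the limit, we get
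\[
\langle v(t)-u_0,\varphi\rangle=\int_0^t\big(\langle v,\Delta\varphi\rangle+\langle u\otimes u,\nabla\varphi\rangle\big)\,ds.
\]
The weak form of \eqref{z}, see \cite[Chapter 6]{DPZ14}, is
\[
\langle z(t),\varphi\rangle=\int_0^t\langle z,\Delta\varphi\rangle\,ds+\int_0^t\langle G(u)^*\varphi,dB\rangle_U.
\]
Adding the two identities shows that $u$ solves \eqref{ns}.
\end{proof}

\subsection{The main iteration -- proof of Proposition \ref{p:it}}

We use two deterministic lemmas, both proved in Appendix~\ref{a:jet}. Let $\xi_1,\dots,\xi_6$ be the vectors $e_i\pm e_j$, $1\leq i<j\leq3$, where $e_1,e_2,e_3$ is the standard basis of $\R^3$.

\begin{lem}\label{l:geo}
There is a map $\Gamma=(\Gamma_1,\dots,\Gamma_6)$ from symmetric matrices to $\R^6$ such that $R+\sum_k\Gamma_k(R)^2\xi_k\otimes\xi_k$ is always a multiple of $\Id$, and
\[
|\Gamma(R)|^2\leq C|\mathring R|,\qquad|\Gamma(R)-\Gamma(R')|^2\leq C|R-R'|.
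\]
\end{lem}

\begin{lem}\label{l:jet}
Let $A$ be a sufficiently large integer. To every smooth $a:[0,\infty)\times\T^3\to\R^6$ with $\|a\|_{C^4}\leq A$ one can assign a smooth divergence free field $w$ and a smooth symmetric matrix field $S$ such that $\partial_tw-\Delta w=\PP\dv S$ and, at every time,
\begin{align}
\Big\|S+w\otimes w-\sum_ka_k^2\,\xi_k\otimes\xi_k\Big\|_{L^1}&\leq CA^{-1},\label{j1}\\
\|w\|_{L^2}\leq C\|a\|_{L^2}+CA^{-1},\qquad\|w\|_{L^{7/4}}&\leq CA^{-1}.\label{j2}
\end{align}
In addition,
\begin{equation}\label{j3}
\|w\|_{C^1}+\|S\|_{C^1}\leq CA^{201}.
\end{equation}
The pair $(w(t),S(t))$ depends on $a$ only through $(a(t),\partial_ta(t))$, continuously in $C^\infty(\T^3)$, and it vanishes if $a(t)=\partial_ta(t)=0$.
\end{lem}

\subsubsection{Choice of parameters}

Suppose that $(v_q,S_q)$ is adapted and satisfies \eqref{ind} and \eqref{crude}. We set
\[
N=L_q^{96},\qquad A=N^9,\qquad L_{q+1}=A^{202},
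\]
that is, $b=96\cdot9\cdot202$. We take $L_0$ large enough to absorb finitely many universal constants. The objects defined below depend on $q$, although this is not always shown in the notation.

\subsubsection{Mollification}

Extend $S_q$ and $u_q$ to $t<0$ by their values at $t=0$, so that $R_q(t)=0$ for $t\leq0$. Fix a smooth probability density $\eta$ on $\R\times\R^3$ supported in $(0,1)\times\{|y|<1\}$, and let $\eta_N=N^4\eta(N\,\cdot)$. Define
\[
\alpha=\Gamma(R_q),\qquad\tilde\alpha(t)=\frac{\alpha(t)}{1+N^{-1}\|\alpha(t)\|_{L^2}},\qquad a=\eta_N*\tilde\alpha,
\]
where the convolution is in time and space. Since $\eta$ is supported in positive times, $a$ and $\partial_ta$ are adapted and vanish for $t\leq0$. The cut-off satisfies
\begin{equation}\label{cut}
\|\tilde\alpha(t)\|_{L^2}\leq\min\{N,\|\alpha(t)\|_{L^2}\},\qquad
\|\tilde\alpha(t)-\alpha(t)\|_{L^2}\leq N^{-1}\|\alpha(t)\|_{L^2}^2.
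\end{equation}
The derivatives of $\eta_N$ of order at most four are bounded by $CN^7$ in $L^1_tL^\infty_x$. Therefore, for every $\omega$,
\begin{equation}\label{a}
\|a\|_{C^4}\leq CN^8\leq A,\qquad\|a\|_{C_TL^2}\leq\|\alpha\|_{C_TL^2}\leq C\|\mathring R_q\|_{C_TL^1}^{1/2}.
\end{equation}

\subsubsection{Construction of $v_{q+1}$ and verification of its estimates}

Apply Lemma~\ref{l:jet} to $a$, for each $\omega$, and put
\[
v_{q+1}=v_q+w,\qquad S_{q+1}=S_q+S.
\]
By the last sentence of that lemma, $w$ and $S$ are adapted and vanish at $t=0$. So \eqref{ind} holds at level $q+1$. So does \eqref{crude}, by \eqref{j3} and $L_q+CA^{201}\leq L_{q+1}$. Since $CA^{-1}\leq L_q^{-2}$, the bounds \eqref{it1} and \eqref{it2} follow from \eqref{j2} and \eqref{a}.

This defines the whole sequence. It remains to prove \eqref{it3}, and for this no induction is needed.

\subsubsection{Decomposition of the Reynolds stress}

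By the definition of $R_q$ and $R_{q+1}$,
\begin{align*}
R_{q+1}={}&\Big(R_q+\sum_k\alpha_k^2\,\xi_k\otimes\xi_k\Big)
+\underbrace{\Big(S+w\otimes w-\sum_ka_k^2\,\xi_k\otimes\xi_k\Big)}_{R_{\rm jet}}\\
&+\underbrace{\sum_k(a_k^2-\alpha_k^2)\,\xi_k\otimes\xi_k}_{R_{\rm amp}}
+\underbrace{\big(u_{q+1}\otimes u_{q+1}-u_q\otimes u_q-w\otimes w\big)}_{R_{\rm mix}}.
\end{align*}
The first bracket is a multiple of $\Id$ by Lemma~\ref{l:geo}, so it does not contribute to $\mathring R_{q+1}$. By \eqref{j1}, $\|R_{\rm jet}\|_{C_TL^1}\leq L_q^{-1}$.

\subsubsection{Verification of the estimate for $\mathring R_{q+1}$}

From \eqref{crude}, \eqref{X} and \eqref{z1} we get
\begin{equation}\label{size1}
\|S_q\|_{C^1_{T,x}}+\|u_q\|_{X_T}\preceq L_q.
\end{equation}
Hence $\|R_q\|_{C_TL^1}\preceq L_q^2$, and by \eqref{a} and \eqref{it2},
\begin{equation}\label{size2}
\|\alpha\|_{C_TL^2}+\|a\|_{C_TL^2}+\|w\|_{C_TL^2}\preceq L_q.
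\end{equation}

We begin with $R_{\rm amp}$. Let $\tau$ range over the shifts $\tau f(t,x)=f(t-s,x-y)$ with $0\leq s\leq1/N$ and $|y|\leq1/N$. The definition of $X_T$ gives $\|\tau u_q-u_q\|_{C_TL^2}\leq CN^{-1/16}\|u_q\|_{X_T}$. By Lemma~\ref{l:geo} and \eqref{size1},
\begin{align*}
\sup_\tau\|\tau\alpha-\alpha\|_{C_TL^2}^2&\leq C\sup_\tau\|\tau R_q-R_q\|_{C_TL^1}\\
&\leq CN^{-1/16}\big(\|S_q\|_{C^1_{T,x}}+\|u_q\|_{X_T}^2\big)\preceq L_q^{-4}.
\end{align*}
Writing $a-\alpha=\eta_N*(\tilde\alpha-\alpha)+(\eta_N*\alpha-\alpha)$ and using \eqref{cut} and \eqref{size2}, we find
\[
\|a-\alpha\|_{C_TL^2}\leq N^{-1}\|\alpha\|_{C_TL^2}^2+\sup_\tau\|\tau\alpha-\alpha\|_{C_TL^2}\preceq L_q^{-2}.
\]
Consequently
\[
\|R_{\rm amp}\|_{C_TL^1}\leq C\|a-\alpha\|_{C_TL^2}\|a+\alpha\|_{C_TL^2}\preceq L_q^{-1}.
\]

For $R_{\rm mix}$, write $u_{q+1}=u_q+w+\zeta$ with $\zeta=z_{q+1}-z_q$. By \eqref{z2} and \eqref{it1}, $\|\zeta\|_{C_TL^2}\preceq L_q^{-2}$. At each time, H\"older's inequality gives
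\[
\|R_{\rm mix}\|_{L^1}\leq2\|u_q\|_{L^{7/3}}\|w\|_{L^{7/4}}+2\|u_q+w\|_{L^2}\|\zeta\|_{L^2}+\|\zeta\|_{L^2}^2.
\]
By \eqref{X}, \eqref{it1}, \eqref{size1} and \eqref{size2}, it follows that $\|R_{\rm mix}\|_{C_TL^1}\preceq L_q^{-1}$. This proves \eqref{it3} and Proposition~\ref{p:it}.\qed

\appendix

\section{Proof of Lemma \ref{l:z}}\label{a:z}

Let $m>32$, let $\Psi$ be progressively measurable with values in $L_2(U,H^{-1/2})$, and let $Z(t)=\int_0^te^{(t-s)\Delta}\Psi\,dB_s$. We claim that for $t\leq T$,
\begin{equation}\label{conv}
\E\|Z\|_{X_t}^m\leq C(m,T)\int_0^t\E\|\Psi\|_{L_2(U,H^{-1/2})}^m\,ds.
\end{equation}
Replacing $\Psi$ by $1_{[0,t]}\Psi$, it suffices to treat $t=T$. For $0\leq r<r'\leq T$ we have
\[
Z(r')-Z(r)=\int_0^{r'}Q(s)\Psi(s)\,dB_s,\qquad Q(s)=e^{(r'-s)\Delta}-1_{\{s<r\}}e^{(r-s)\Delta}.
\]
As a Fourier multiplier from $H^{-1/2}$ to $H^{1/4}$, the operator $Q(s)$ has norm at most
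\[
C(T)\,(r'-r)^{3/32}\big(|r-s|^{-15/32}+|r'-s|^{-15/32}\big).
\]
Since $m>32$, the last factor lies in $L^{2m/(m-2)}(0,T)$, uniformly in $r$ and $r'$. The Burkholder--Davis--Gundy and H\"older inequalities give
\[
\E\|Z(r')-Z(r)\|_{H^{1/4}}^m\leq C(m,T)(r'-r)^{3m/32}\int_0^T\E\|\Psi\|_{L_2(U,H^{-1/2})}^m\,ds.
\]
As $Z(0)=0$ and $\frac3{32}-\frac1m>\frac1{16}$, Kolmogorov's criterion yields \eqref{conv}.

Let $I(v,z)$ denote the right hand side of \eqref{z}. By \eqref{conv} and \eqref{G}, it has finite moments in $X_T$, and for $t\leq T$,
\[
\E\|I(v,z)-I(v',z')\|_{X_t}^m\leq C(m,T,G)\int_0^t\big(\E\|v-v'\|_{L^{7/4}}^m+\E\|z-z'\|_{L^2}^m\big)\,ds.
\]
Hence the Picard iterates of $z\mapsto I(v,z)$, started from zero, converge in the norm $(\E\|\cdot\|_{X_T}^m)^{1/m}$ for all $m$ and $T$. Gronwall's lemma gives uniqueness and \eqref{z2}. Taking $v'=0$ in \eqref{z2} gives \eqref{z1}.\qed

\section{Intermittent jets}\label{a:jet}

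\begin{proof}[Proof of Lemma \ref{l:geo}]
The sum and the difference of the two matrices $(e_i\pm e_j)\otimes(e_i\pm e_j)$ are $2(e_i\otimes e_i+e_j\otimes e_j)$ and $2(e_i\otimes e_j+e_j\otimes e_i)$. So the six matrices $\xi_k\otimes\xi_k$ form a basis of the symmetric matrices, and their sum is $4\,\Id$. Write $R=\sum_kr_k\,\xi_k\otimes\xi_k$ and set
\[
\Gamma_k(R)=\big(\max_jr_j-r_k\big)^{1/2}.
\]
Then $R+\sum_k\Gamma_k(R)^2\xi_k\otimes\xi_k=4(\max_jr_j)\,\Id$. Each $\Gamma_k^2$ is Lipschitz, vanishes at zero, and does not change when a multiple of $\Id$ is added to $R$. Together with $|\sqrt x-\sqrt y|^2\leq|x-y|$, this gives both bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:jet}]
Set $\lambda=A^4$. All norms are taken at a fixed time, except for $\|\cdot\|_{C^n}$.

\smallskip
\emph{Step 1. The jets.} Choose points $p_k$ such that the six closed lines $p_k+\R\xi_k$ in $\T^3$ are pairwise disjoint. Almost every choice works, because two of them meet only if $p_k-p_l$ lies in the null set $\R\xi_k+\R\xi_l+(2\pi\Z)^3$. Fix a nonzero smooth function $\phi$ supported in the unit ball of $\R\times\R^2$. Let $(y_1,y')$ be orthonormal coordinates centered at $p_k$ whose first axis is parallel to $\xi_k$. Let $\phi_k$ be the periodization of
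\[
c_\lambda\lambda^{-4}\phi(\lambda^4y_1,\lambda^6y'),
\]
where $c_\lambda>0$ is chosen so that $\|\Delta\phi_k\|_{L^2}=1$. We have $c_\lambda\leq C$, since by scaling and Plancherel's theorem
\[
(2\pi)^{3/2}c_\lambda^{-1}=\|(\Delta_{y'}+\lambda^{-4}\partial_{y_1}^2)\phi\|_{L^2(\R^3)}\geq\|\Delta_{y'}\phi\|_{L^2(\R^3)}>0.
\]
Define
\[
\Phi_k(t,x)=\lambda^{-2}\phi_k(\lambda x-\lambda^{10}t\xi_k),\qquad g_k=\Delta\Phi_k,\qquad h_k=g_k^2-1.
\]
The functions $\Phi_k$, $g_k$ and $h_k$ are annihilated by
\[
D_k=\lambda^{-9}\partial_t+\xi_k\cdot\nabla.
\]
On the support of $\Phi_k(t)$, the point $\lambda x$ is within distance $\lambda^{-4}$ of the $k$-th line. So the six supports are disjoint for large $\lambda$. The map $x\mapsto\lambda x$ preserves the measure of $\T^3$. Hence $h_k$ has mean zero, $\|h_k\|_{L^1}\leq2$, and
\begin{equation}\label{Phi}
|\operatorname{supp}\Phi_k(t)|\leq C\lambda^{-16},\qquad
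|\partial_t^n(\xi_k\cdot\nabla)^i\nabla^j\Phi_k|\leq C_{n,i,j}\,\lambda^{-6+14n+5i+7j}.
\end{equation}
In particular $|g_k|\leq C\lambda^8$, $\|h_k\|_{L^2}\leq C\lambda^8$ and $\|\nabla h_k\|_{L^1}\leq C\lambda^7$.

We also need the fast oscillation of $h_k$. For every smooth scalar function $c$,
\begin{equation}\label{osc}
\Big|\int_{\T^3}c\,h_k\Big|+\|\nabla\Delta^{-1}(c\,h_k)\|_{L^1}\leq C\lambda^{-1}\|c\|_{C^2_x}.
\end{equation}
Indeed, $h_k(t)$ is a translate of $\tilde h(\lambda\,\cdot)$, where $\tilde h=(\Delta\phi_k)^2-1$ has mean zero and $\|\tilde h\|_{L^1}\leq2$. So $H=\Delta^{-1}h_k$ is a translate of $\lambda^{-2}(\Delta^{-1}\tilde h)(\lambda\,\cdot)$, and $\|H\|_{W^{1,1}}\leq C\lambda^{-1}$. Now \eqref{osc} follows from
\[
c\,h_k=\Delta(cH)-2\nabla c\cdot\nabla H-H\Delta c
\]
and the boundedness of $\nabla\Delta^{-1}$ on $L^1$.

\smallskip
\emph{Step 2. Definition of $w$ and $S$.} Put
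\begin{align*}
V&=\sum_ka_k\Phi_k\,\xi_k, & W&=\sum_ka_kg_k\,\xi_k,\\
\theta&=\lambda^{-9}\sum_ka_k^2h_k\,\xi_k, & f&=\sum_kh_kD_k(a_k^2)\,\xi_k.
\end{align*}
Here $W$ is the principal part of the perturbation and $\theta$ is the temporal corrector. Since $D_kh_k=0$,
\begin{equation}\label{temp}
\partial_t\theta=f-\dv\sum_ka_k^2h_k\,\xi_k\otimes\xi_k.
\end{equation}
We define
\begin{align*}
w&=\PP(\Delta V+\theta)=\Delta V-\nabla\dv V+\PP\theta,\\
S&=\sym Y-\sum_ka_k^2h_k\,\xi_k\otimes\xi_k,\qquad Y=\partial_tV-\Delta V-\theta+\Delta^{-1}f.
\end{align*}
By \eqref{sym} and \eqref{temp},
\[
\PP\dv S=\PP\big(\partial_t\Delta V-\Delta(\Delta V+\theta)+\partial_t\theta\big)=\partial_tw-\Delta w.
\]
The last sentence of the lemma can be read off from the formulas. Because the jets have disjoint supports, $W\otimes W=\sum_ka_k^2(1+h_k)\,\xi_k\otimes\xi_k$. Therefore
\begin{equation}\label{err}
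S+w\otimes w-\sum_ka_k^2\,\xi_k\otimes\xi_k=\sym Y+(w\otimes w-W\otimes W).
\end{equation}

\smallskip
\emph{Step 3. Estimates.} From \eqref{Phi} and $\|a\|_{C^4}\leq A$ we obtain
\[
\|\nabla\partial_tV\|_{L^1}+\|\nabla\Delta V\|_{L^1}\leq CA\lambda^{15}\lambda^{-16},\qquad\|\nabla\theta\|_{L^1}\leq CA^2\lambda^{-9}\lambda^7.
\]
By \eqref{osc} with $c=D_k(a_k^2)$, we have $\|\nabla\Delta^{-1}f\|_{L^1}\leq CA^2\lambda^{-1}$. Since $\lambda=A^4$, these bounds give
\begin{equation}\label{Y}
\|\nabla Y\|_{L^1}\leq CA^{-2}.
\end{equation}
Next,
\[
w-W=\sum_k\Big((2\nabla a_k\cdot\nabla\Phi_k+\Phi_k\Delta a_k)\,\xi_k-\nabla(\xi_k\cdot\nabla)(a_k\Phi_k)\Big)+\PP\theta.
\]
By \eqref{Phi}, the sum is bounded by $CA\lambda^6$ and is supported on a set of measure at most $C\lambda^{-16}$. Also $\|\PP\theta\|_{L^2}\leq\|\theta\|_{L^2}\leq CA^2\lambda^{-9}\lambda^8$. Thus
\begin{equation}\label{wW}
\|w-W\|_{L^2}\leq CA\lambda^{-2}+CA^2\lambda^{-1}\leq CA^{-2}.
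\end{equation}
For the principal part, \eqref{osc} with $c=a_k^2$ and \eqref{Phi} give
\begin{gather*}
\|W\|_{L^2}^2=2\sum_k\int_{\T^3}a_k^2(1+h_k)\leq2\|a\|_{L^2}^2+CA^{-2},\\
\|W\|_{L^{7/4}}\leq CA\lambda^8\lambda^{-64/7}\leq CA^{-3}.
\end{gather*}
Together with \eqref{wW}, this proves \eqref{j2}. It also shows that $\|w\|_{L^2}+\|W\|_{L^2}\leq CA$, and hence $\|w\otimes w-W\otimes W\|_{L^1}\leq CA^{-1}$. Now \eqref{j1} follows from \eqref{err} and \eqref{Y}.

Finally, each derivative in \eqref{Phi} costs at most $\lambda^{14}$, so
\[
\|V\|_{C^4}\leq CA\lambda^{50},\qquad\|\theta\|_{C^3}\leq CA^2\lambda^{49},\qquad\|f\|_{C^1}+\|a_k^2h_k\|_{C^1}\leq CA^2\lambda^{30}.
\]
All of these are at most $CA^{201}$. The operator $\nabla\Delta^{-1}$ is bounded on $L^\infty$, and $\|\PP\theta\|_{C^1}\leq C\|\theta\|_{C^3}$ because $W^{2,2}\subset L^\infty$. This gives \eqref{j3}.
\end{proof}

\end{document}
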